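# Class groups of division fields and cyclotomic Iwasawa theory of abelian varieties with arbitrary reduction

Claude

*Autonomous unpublished manuscript*

**Abstract.** For an elliptic curve $E/\mathbb Q$, Hiranouchi and Ohshita compared a fine Selmer group with the part $A_n^E$ of the class group of $\mathbb Q(E[p^n])$ belonging to $E[p^n]$. Their comparison holds up to bounded error and under several hypotheses. We prove a comparison theorem for every abelian variety over a number field and every prime $p$, after changing the local conditions at the places that are not potentially good. We show that without this change the comparison can fail. When the dual fine Selmer group is torsion, we also remove the error term from the growth formula. In particular, $\#A_n^E$ satisfies Iwasawa's class number formula exactly, for every elliptic curve over $\mathbb Q$ and every prime $p$.

## 1. Introduction

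Let $E$ be an abelian variety of dimension $g\ge1$ over a number field $F$, and let $p$ be any prime number. Put
$$T=T_p(E),\qquad V=T\otimes\mathbb Q_p,\qquad W=E[p^\infty],$$
and, for $n\le\infty$, put $K_n=F(\mu_{p^n})$ and $L_n=F(E[p^n])$. The Weil pairing of a polarization, divided by a suitable power of $p$, is a surjection $T\otimes T\to\mathbb Z_p(1)$. Hence $K_n\subseteq L_n$.

Lower bounds for the $p$-parts of the class numbers of the fields $L_n$ are due to Sairaiji–Yamauchi [SY], Hiranouchi [Hi], Garnek [Ga] and Ohshita [Oh]. For elliptic curves, Prasad and Shekhar [PS] related the class group of $L_1$ to Selmer groups. Hiranouchi and Ohshita [HO] then isolated a part $A_n^E$ of the class group whose growth they could bound from both sides. This paper extends and sharpens their theorem.

### 1.1. Statements of the main results

Put $R_n=(\mathbb Z/p^n)[\operatorname{Gal}(K_n/F)]$. As in [HO], consider the $R_n$-modules
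$$A_n^E=M_{2g}(\mathbb Z/p^n)\otimes_{\mathbb Z[\operatorname{Gal}(L_n/K_n)]}\operatorname{Cl}(\mathcal O_{L_n}[1/p]),$$
$$S_n=\operatorname{Hom}_{\operatorname{Gal}(L_n/K_n)}\big(\operatorname{Cl}(\mathcal O_{L_n}[1/p]),E[p^n]\big).$$
The Galois group acts on matrices by right multiplication, through its representation on $E[p^n]$. Decomposing a matrix into its rows gives $(A_n^E)^\vee\simeq S_n^{\oplus2g}$, where $\vee$ denotes the Pontrjagin dual.

The *fine Selmer group* $\operatorname{Sel}_p(K_n,E[p^n])$ consists of the classes in $H^1(K_n,E[p^n])$ that vanish at every $v\mid p$ and lie in the Kummer image $H^1_f$ at every $v\nmid p$. We call a sequence of finite groups *bounded* if their orders are bounded independently of $n$.

In [HO], $E$ is an elliptic curve over $\mathbb Q$, $p$ is an odd prime of good reduction, and the following are assumed.

* (C1) The module $E[p]$ is absolutely irreducible over $K_\infty$.
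* (C2) One has $E(K_{n,v})[p]=0$ for all $n\ge1$ and all potentially multiplicative places $v$.
* (C3) If $E$ has complex multiplication, then it is by a maximal order.

Under these hypotheses, [HO, Theorem 1.1] gives $R_n$-homomorphisms
$$\operatorname{Sel}_p(K_n,E[p^n])^{\oplus2}\longrightarrow(A_n^E)^\vee$$
with bounded kernel and cokernel.

Call a finite place *degenerate* if $E$ does not have potentially good reduction there. We define $\operatorname{Sel}^+_p(K_n,E[p^n])\supseteq\operatorname{Sel}_p(K_n,E[p^n])$ by changing the local conditions at the degenerate places $v$ only. If $v\nmid p$, we impose no condition. If $v\mid p$, we ask that the class vanish over $L_{n,w}$ for $w\mid v$.

**Theorem 1.1.** *Let $E$, $F$ and $p$ be arbitrary. For $n\geq 2$ there are $R_n$-submodules $\operatorname{Sel}'_n\subseteq\operatorname{Sel}_p^+(K_n,E[p^n])$ of bounded index such that restriction to $L_n$ defines $R_n$-homomorphisms*
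$$(\operatorname{Sel}'_n)^{\oplus2g}\longrightarrow(A_n^E)^\vee$$
*with bounded kernel and cokernel. If there is no degenerate place, one can take $\operatorname{Sel}'_n=\operatorname{Sel}_p(K_n,E[p^n])$.*

The next result has no error term. Let $\gamma$ be a topological generator of $\Gamma=\operatorname{Gal}(K_\infty/F(\mu_{2p}))\simeq\mathbb Z_p$, and put $\Lambda=\mathbb Z_p[[\Gamma]]$. For $n\ge2$, put
$$d_n=[K_n:F(\mu_{2p})],\qquad\gamma_n=\gamma^{d_n},\qquad\omega_n=\gamma_n-1,\qquad I_n=(p^n,\omega_n).$$
Let $H=\operatorname{Gal}(L_\infty/K_\infty)$. Let $L'_\infty$ be the maximal abelian pro-$p$ extension of $L_\infty$ in which every place splits completely. Define
$$X=\operatorname{Ker}\Big(H^1(K_\infty,W)\to\prod_vH^1(K_{\infty,v},W)\Big)^\vee,\qquad Y=\operatorname{Hom}_H\big(\operatorname{Gal}(L'_\infty/L_\infty),W\big)^\vee .$$

The finitely generated $\Lambda$-module $X$ is the dual fine Selmer group, written $X_\infty$ in [HO]. The weak Leopoldt conjecture asserts that it is torsion. For elliptic curves over $\mathbb Q$ and all $p$, this is a theorem of Kato [Ka, Theorem 12.4].

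We shall see in Proposition 4.3 that the natural map $Y\to X$ has finite cokernel, and that its kernel is finitely generated over $\mathbb Z_p$. Put
$$\delta=\operatorname{rank}_{\mathbb Z_p}\operatorname{Ker}(Y\to X).$$

**Theorem 1.2.** *Suppose that $X$ is $\Lambda$-torsion. Then there are an integer $e$, a submodule $Y_e\subseteq Y$ of finite index, and a finite module $C$ such that for every $n\ge e$ there is a $\operatorname{Gal}(K_\infty/F)$-equivariant exact sequence*
$$0\longrightarrow Y/(\omega_n/\omega_e)Y_e\longrightarrow S_n^\vee\longrightarrow C\longrightarrow0 .$$
*Moreover, the natural map $Y/I_nY\to S_n^\vee$ has bounded kernel and cokernel.*

The integer $\delta$ decides whether the conclusion of [HO] holds in its original form. To estimate it, let $E$ be an elliptic curve over $\mathbb Q$. For each prime $\ell$ with $\operatorname{ord}_\ell j(E)<0$, allowing $\ell=p$, let $\psi_\ell$ be the character of $G_{\mathbb Q_\ell}$ of order at most two that twists $E$ into a Tate curve. For a character $\eta$ of $\operatorname{Gal}(K_\infty/\mathbb Q)$ of finite order, put
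$$s_\eta=\#\{\ell:\operatorname{ord}_\ell j(E)<0,\ \eta|_{G_{\mathbb Q_\ell}}=\psi_\ell\}.$$
The sum $\sum_\eta s_\eta$ is the number of places of $K_\infty$ at which $E$ becomes split multiplicative.

**Theorem 1.3.**

1. *Suppose that $X$ is $\Lambda$-torsion. There are $R_n$-homomorphisms*
$$r_n:\operatorname{Sel}_p(K_n,E[p^n])^{\oplus2g}\longrightarrow(A_n^E)^\vee$$
*with bounded kernel and with $\operatorname{ord}_p\#\operatorname{Coker}(r_n)=2g\delta n+O(1)$. A family with bounded kernel and cokernel exists if and only if $\delta=0$.*
2. *For every elliptic curve over $\mathbb Q$ and every prime $p$,*
$$\sum_\eta\max(s_\eta-1,0)\le\delta\le\sum_\eta s_\eta .$$

**Remark 1.4.** A Tate curve over $K_{n,v}$ has $\mu_p$ among its rational points, so (C2) forces every $s_\eta$ to vanish. Hence [HO, Theorem 1.1] holds under (C2) alone. One can drop (C1), (C3), the oddness of $p$ and good reduction at $p$. On the other hand, its conclusion fails for every $p$ as soon as $E$ has two primes of split multiplicative reduction.

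### 1.2. An exact class number formula

Put $h_n^E=\operatorname{ord}_p\#A_n^E$.

**Corollary 1.5.** *If $X$ is $\Lambda$-torsion, then there is an integer $\nu$ such that*
$$h_n^E=2g\big(\mu(X)d_n+(\lambda(X)+\delta)n+\nu\big)$$
*for all sufficiently large $n$. In particular, this holds for every elliptic curve over $\mathbb Q$ and every prime $p$. If $X$ is not torsion, then $h_n^E\ge2g\,nd_n-O(n)$.*

Thus $h_n^E$ satisfies a formula of Iwasawa's type [Iw] if and only if the weak Leopoldt conjecture holds for $E$ over $K_\infty$. For odd $p$, the same proof gives an exact formula for the $\chi$-part of $A_n^E$, in terms of $Y_\chi$, for each character $\chi$ of $\operatorname{Gal}(K_1/F)$.

Corollary 1.5 sharpens [HO, Corollary 1.8] even under the hypotheses made there, since that result has an error term $O(1)$. In that setting $d_n=p^{n-1}$, and the coefficient $p^n$ printed in the arXiv version should be read accordingly.

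**Example 1.6.** Let $N$ be a product of $k\ge2$ distinct primes, and let $E$ be the curve $y^2+xy=x^3+N$. It has $c_4=1$ and discriminant $-N(1+432N)$, so it is semistable and has no complex multiplication. It is split multiplicative at every prime dividing $N$. Hence $\delta\ge k-1$ for every $p$.

For $p\ge11$ the representation on $E[p]$ is surjective [Ma, Theorem 4], so (C1) holds. At every good prime $p\ge11$, therefore, all the hypotheses of [HO, Theorem 1.1] except (C2) are satisfied, and its conclusion is false.

**Example 1.7.** A single split multiplicative place need not destroy the comparison. Take $p=3$ and $E:y^2+3xy+2y=x^3$. This curve has discriminant $-216$, is split multiplicative at $2$, and has the point $(0,0)$ of order $3$. So $L_n/K_1$ is a $3$-extension unramified outside $6$.

By Kummer theory, the maximal elementary abelian $3$-extension of $K_1$ unramified outside $6$ is generated by the cube roots of $\pi=1-\zeta_3$, $\zeta_3$ and $-2$. These are independent modulo cubes in $\mathbb Q_3(\zeta_3)$. Indeed, $\pi$ is a uniformizer, $\zeta_3-1$ and $-2-1$ have valuations $1$ and $2$, and cubes of units are $\pm1$ modulo $\pi^3$.

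By Burnside's basis theorem, every Galois $3$-extension of $K_1$ unramified outside $6$ then has only one prime above $3$. Hence $\operatorname{Cl}(\mathcal O_{L_n}[1/3])$ has order prime to $3$. It follows that $A_n^E=0$ and $\delta=0$.

**Remark 1.8.** The lower bound in Theorem 1.3(2) is attained in Example 1.7. We do not prove that it is always attained. The proof shows that this is equivalent to the nonvanishing of certain localizations of the Iwasawa cohomology of $T$. The mechanism behind the bound is that a cyclic global module cannot cover repeated local eigenspaces. It also underlies the rank formulas of Itoh–Mizusawa–Ozaki [IMO] and Itoh [It] for tamely ramified Iwasawa modules.

The proof of Theorem 1.1 follows the inflation–restriction strategy of [HO], with uniform arguments in place of their case analysis. Theorem 1.2 needs a different method. We split a group extension attached to $Y$ over an open subgroup of $\operatorname{Gal}(L_\infty/F)$. This describes $S_n$ by a fixed finite set of linear equations, which we then compare at levels $n$ and $n+1$.

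### Notation

From now on $n\ge2$, so $K_n$ is totally imaginary. Cochains and homomorphisms are continuous.

Let $\Sigma$ be the set of finite places of $F$ that divide $p$ or are bad for $E$. Let $F_\Sigma$ be the maximal extension of $F$ unramified outside $\Sigma$ and infinity. The set $\Sigma_\infty$ of places of $K_\infty$ above $\Sigma$ is finite. We write
$$G=\operatorname{Gal}(L_\infty/F)\subseteq\operatorname{Aut}(T),\qquad G_n=\operatorname{Gal}(L_\infty/L_n),\qquad\Pi_n=\operatorname{Gal}(F_\Sigma/L_n),$$
and $H_v=\operatorname{Gal}(L_{\infty,w}/K_{\infty,v})$ for $v\in\Sigma_\infty$ and a place $w\mid v$. For large $n$ we have $d_{n+1}=pd_n$, and we put
$$\xi_n=\omega_{n+1}/\omega_n=1+\gamma_n+\dots+\gamma_n^{p-1}.$$

## 2. Iwasawa modules modulo $I_n$

**Lemma 2.1.** *Let $\sigma$ be an automorphism of a free $\mathbb Z_p$-module $N$ of finite rank, with $\sigma^{p^k}\to1$. For large $k$, the sum $\sum_{i=0}^{p-1}\sigma^{ip^k}$ is $p$ times an automorphism. There is a constant $c$ such that $p^c\sum_{i=0}^{p^k-1}\sigma^i\in p^k\operatorname{End}(N)$ for all $k$.*

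*Proof.* Once $\sigma^{p^k}\equiv1\bmod p^2$, the first sum is congruent to $p$ modulo $p^2$. The second sum is the product of the first sums for the indices $0,\dots,k-1$. ∎

For a finitely generated torsion $\Lambda$-module $M$, we put $M'=p^{c_0}M$, where $p^{c_0}$ kills $M[p^\infty]$. Then $M'$ is free of finite rank over $\mathbb Z_p$.

**Lemma 2.2.** *Let $M$ be a finitely generated $\Lambda$-module.*

1. *If $M$ is torsion, then $I_{n+1}M=\xi_nI_nM$ for large $n$.*
2. *Suppose that $M$ is torsion, and let $M_n\subseteq M$ be submodules of finite index with $M_{n+1}=\xi_nM_n$ for large $n$. Then $\operatorname{ord}_p\#(M/M_n)-\mu(M)d_n-\lambda(M)n$ is eventually constant.*
3. *If $M$ is not torsion, then $\operatorname{ord}_p\#(M/I_nM)\ge nd_n-O(1)$.*

*Proof.* (1) Lemma 2.1 gives $\xi_nM'=pM'$ for large $n$, so $\xi_np^nM=p^{n+1}M$. Also $\xi_n\omega_n=\omega_{n+1}$.

(2) For a large $e$ we have $M_n=(\omega_n/\omega_e)M_e$, and $M_e$ has the same invariants as $M$. The assertion is then Iwasawa's computation [Wa, Proposition 13.19 and Lemma 13.21].

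(3) The structure theorem gives a map $M\to\Lambda$ with finite cokernel, and $\#(\Lambda/I_n)=p^{nd_n}$. ∎

The next lemma is the tool for comparing consecutive levels. We let $\Lambda$ act on $T\otimes M$ through the second factor.

**Lemma 2.3.** *Let $M$ be a finitely generated torsion $\Lambda$-module. Let $m\ge2$ be such that $d_{n+1}=pd_n$ for all $n\ge m$. Let $\sigma=\tau\otimes\gamma_m^t$, with $\tau\in1+p^m\operatorname{End}(T)$ and $t\in\mathbb Z_p$. For $x\in T\otimes M$ and $n\ge m$, put*
$$x_n=\sum_{i=0}^{p^{n-m}-1}\sigma^ix .$$

1. *There is a constant $c$ such that $p^cx_n\in T\otimes p^nM$ for all $n$.*
2. *For large $n$, we have $x_{n+1}\equiv\xi_nx_n\pmod{T\otimes I_{n+1}M}$.*

*Proof.* For (1), apply Lemma 2.1 to $T\otimes M'$, which contains $p^{c_0}x$.

In the proof of (2), congruences are modulo $T\otimes I_{n+1}M$. Fix $k\ge0$. We have
$$x_{n-k+1}=\sum_{i=0}^{p-1}\sigma^{ip^{n-k-m}}x_{n-k},\qquad\tau^{p^{n-k-m}}\equiv1\bmod p^{n-k}.$$
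By (1), $p^{n-k}x_{n-k}\in T\otimes p^{2(n-k)-c}M$. Hence, for large $n$,
$$x_{n-k+1}\equiv\sum_{i=0}^{p-1}\gamma_{n-k}^{ti}\,x_{n-k}.\tag{2.1}$$

Suppose that $t=p^kt'$ with $t'$ a unit. Then $\gamma_{n-k}^t=\gamma_n^{t'}$, and $\sum_i\gamma_n^{t'i}$ is congruent to $\xi_n$ modulo $\omega_{n+1}$. So $x_{n-k+1}\equiv\xi_nx_{n-k}$. If $k=0$, this is the assertion. If $k\ge1$, it gives $\omega_nx_{n-k+1}\equiv0$. Since $x_n\in\mathbb Z[\sigma]x_{n-k+1}$, we get $\omega_nx_n\equiv0$.

Suppose that $t=0$. Lemma 2.1 applied to $\tau$ gives $x_n\in T\otimes p^{n-c'}M$ for a constant $c'$ and large $n$. Since $\omega_n\to0$ in $\operatorname{End}(M')$, we again get $\omega_nx_n\equiv0$ for large $n$.

Finally, whenever $\omega_nx_n\equiv0$, formula (2.1) with $k=0$ gives $x_{n+1}\equiv px_n\equiv\xi_nx_n$. ∎

## 3. The image of the Galois representation

### 3.1. Boundedness of Galois cohomology

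Let $\mathfrak g$ and $\mathfrak h$ be the Lie algebras of $G$ and $H$, and put $\mathfrak g_0=\mathfrak g\cap\operatorname{End}(T)$.

We use two results of Lazard [La, Chapter V] on a compact $p$-adic Lie group. Its cohomology groups with finite coefficients are finite. Its cohomology with coefficients in a finite-dimensional $\mathbb Q_p$-representation embeds into the cohomology of its Lie algebra. In particular, for a closed subgroup $D\subseteq G$, the group $H^i(D,W)$ is cofinitely generated over $\mathbb Z_p$, of corank $\dim H^i(D,V)$.

The eigenvalue argument in the following proof is due to Serre [Se]; see also [CSW].

**Lemma 3.1.** *We have $H^i(\mathfrak h,V)=0$ for all $i$, and $\operatorname{Hom}_{\mathfrak h}(\mathfrak g,V)=0$. Consequently the groups $H^i(H,W)$ and $\operatorname{Hom}_H(\mathfrak g_0,W)$ are finite.*

*Proof.* By Bogomolov's theorem [Bo], $\mathfrak g$ contains the scalars. By Sen's theorem [Sen, Theorem 1], $\mathfrak g\otimes\mathbb C_p$ contains the Hodge–Tate operator $\Theta$ at a place above $p$. This operator is semisimple, with eigenvalues $0$ and $1$, each of multiplicity $g$.

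Since $\det V=\mathbb Q_p(g)$, the algebra $\mathfrak h$ is the trace-zero part of $\mathfrak g$. So $\theta=2\Theta-1$ lies in $\mathfrak h\otimes\mathbb C_p$. After extending scalars to $\mathbb C_p$, its eigenvalues are odd integers on $V$ and even integers on $\mathfrak g$. It therefore acts invertibly on $\operatorname{Hom}(\mathfrak g,V)$ and on each $\operatorname{Hom}(\bigwedge^i\mathfrak h,V)$. A Lie algebra acts trivially on its own cohomology, so both vanishing statements follow. Lazard's results give the finiteness. ∎

**Lemma 3.2.** *Let $D\subseteq G$ be a closed subgroup, and put $\mathfrak d_0=\operatorname{Lie}(D)\cap\operatorname{End}(T)$. The following hold for large $n$.*

1. *We have $D\cap G_n=\exp(p^n\mathfrak d_0)$. This group is topologically generated by the elements $\exp(p^nZ)$, where $Z$ runs through a basis of $\mathfrak d_0$.*
2. *For $c<n$, the map $p^{-n}\log$ gives a $G$-equivariant identification $\operatorname{Hom}(G_n,E[p^c])=\operatorname{Hom}(\mathfrak g_0,E[p^c])$.*
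3. *For every $c$ there is a constant $c'$, independent of $n$, with the following property. If $a\in\operatorname{Hom}(G_n,E[p^n])$ and $p^ca$ is fixed by $H$, then $p^{c'}a=0$.*

*Proof.* The exponential maps $p^n\operatorname{End}(T)$ bijectively onto $1+p^n\operatorname{End}(T)$. It also maps a neighborhood of $0$ in $\operatorname{Lie}(D)$ onto a neighborhood of $1$ in $D$. This gives the equality in (1).

For $\sigma\in G_n$ we have $p^{-n}\log\sigma\equiv p^{-n}(\sigma-1)\bmod p^{n-1}$. Since $\mathfrak d_0$ is a direct summand of $\operatorname{End}(T)$, the map
$$p^{-n}\log:D\cap G_n\longrightarrow\mathfrak d_0/p^c\mathfrak d_0$$
is a surjective homomorphism for $c<n$. Its kernel $D\cap G_{n+c}$ consists of the $p^c$-th powers. This proves (2). The case $c=1$ and Burnside's basis theorem complete the proof of (1).

In (3), the element $p^{c+1}a$ is fixed by $H$ and has values in $E[p^{n-1}]$. By (2), it lies in the finite group $\operatorname{Hom}_H(\mathfrak g_0,W)$. ∎

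**Proposition 3.3.** *For $i=1,2$, the groups $H^i(L_n/K_n,E[p^n])$ are bounded.*

*Proof.* Put $U_n=\operatorname{Gal}(L_\infty/K_n)$. Since $U_n/H\simeq\mathbb Z_p$, the Hochschild–Serre spectral sequence gives
$$\#H^i(U_n,W)\le\#H^i(H,W)\cdot\#H^{i-1}(H,W).$$
The cohomology sequence for multiplication by $p^n$ on $W$ then shows that $H^i(U_n,E[p^n])$ is bounded. As inflation is injective on $H^1$, this settles the case $i=1$.

For $i=2$, use the exact sequence
$$\operatorname{Hom}_{U_n}(G_n,E[p^n])\longrightarrow H^2(L_n/K_n,E[p^n])\longrightarrow H^2(U_n,E[p^n]).$$
By Lemma 3.2(2) and (3), the first term embeds into a fixed finite group $\operatorname{Hom}(\mathfrak g_0,E[p^{c'}])$ for large $n$. ∎

### 3.2. Splitting of extensions

**Proposition 3.4.** *Let $M$ be a finitely generated torsion $\Lambda$-module, and let $G_m$ act diagonally on $T\otimes M$ for $m\ge2$. Then $\varinjlim_mH^2(G_m,T\otimes M)=0$, where the limit is taken along restriction.*

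*Proof.* Surjections of profinite groups have continuous sections, so a short exact sequence of modules $M$ gives a long exact sequence in cohomology. Using a prime filtration, we may assume that $M$ is finite, or free of finite rank over $\mathbb Z_p$, or equal to $\Lambda/p$.

*The case where $M$ is finite.* Every class of positive degree with finite coefficients dies on an open subgroup.

*The case where $M$ is free over $\mathbb Z_p$.* The ideal $\mathfrak h$ of $\mathfrak g$ acts trivially on $M$, so $H^*(\mathfrak h,V\otimes M)=0$ by Lemma 3.1. The Hochschild–Serre spectral sequence gives $H^*(\mathfrak g,V\otimes M)=0$. Hence $H^2(G_m,T\otimes M)$ is torsion. Each of its elements therefore comes from $H^1(G_m,T\otimes M/p^k)$ for some $k$, and so dies on an open subgroup.

*The case $M=\Lambda/p$.* Put $N=T\otimes M$, and consider an extension $1\to N\to\mathcal E\to G_m\to1$. The group $H\cap G_m$ acts trivially on $N$, which is a product of copies of $\mathbb F_p$. Since $H^2(H\cap G_m,\mathbb F_p)$ is finite, its restriction to $H\cap G_{m'}$ is zero for some $m'$. So there is a homomorphic section $s$ over $H\cap G_{m'}$.

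Any two such sections differ by a homomorphism into $N$. They therefore agree on the Frattini subgroup $H'$ of $H\cap G_{m'}$, which is open in $H$ and normal in $G$. Applying this to the conjugates of $s$, we see that $s(H')$ is normal in $\mathcal E$. Choose an element $z$ of the pro-$p$ group $\mathcal E$ with nontrivial image in $\Gamma$. Then $s(H')z^{\mathbb Z_p}$ is a closed subgroup that maps isomorphically onto an open subgroup of $G$. ∎

## 4. Selmer groups

### 4.1. Local conditions

Let $v$ be a finite place of $K_n$, and let $w\mid v$ be a place of $L_n$. Let $\mathcal L_{n,v}\subseteq H^1(K_{n,v},E[p^n])$ be the kernel of restriction to $L_{n,w}$ if $v\mid p$, and the kernel of restriction to $L_{n,w}^{\rm ur}$ if $v\nmid p$.

**Lemma 4.1.** *Let $v$ range over the places above a fixed place of $F$.*

1. *If $v\nmid p$ is not degenerate, then $\mathcal L_{n,v}$ contains $H^1_f(K_{n,v},E[p^n])$ with bounded index. The two groups are equal outside $\Sigma$.*
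2. *If $v\nmid p$ is degenerate, then $\mathcal L_{n,v}$ has bounded index in $H^1(K_{n,v},E[p^n])$.*
3. *If $v\mid p$ is not degenerate, then $\mathcal L_{n,v}$ is bounded.*

*Proof.* (1) The image $J$ of inertia in $G$ is finite, and $G_n$ is torsion-free. So $E$ has good reduction over $L_{n,w}$, and its Kummer classes there are unramified. This gives $H^1_f\subseteq\mathcal L_{n,v}$.

The unramified subgroup $H^1_{\rm ur}$ also lies in $\mathcal L_{n,v}$, and $\mathcal L_{n,v}/H^1_{\rm ur}$ embeds into $H^1(J,E[p^n])$. The last group is bounded, and it is zero outside $\Sigma$. The assertion follows because $H^1_f$ and $H^1_{\rm ur}$ both have order $\#E(K_{n,v})[p^n]$.

(2) The absolute inertia group is the semidirect product of a normal subgroup of order prime to $p$ and a group $\tau^{\mathbb Z_p}$. By the Néron–Ogg–Shafarevich criterion, $\tau$ has infinite order on $T$. By Lemma 3.2(1), its order on $E[p^n]$ is $p^{k_n}$ with $k_n=n+O(1)$.

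A cocycle $f$ restricts to a homomorphism on the inertia group of $L_{n,w}$. This homomorphism is determined by the value
$$f(\tau^{p^{k_n}})=\sum_{i=0}^{p^{k_n}-1}\tau^if(\tau).$$
By Lemma 2.1, this value lies in $E[p^c]$ for a constant $c$.

(3) We use the following theorem of Coates, Sujatha and Wintenberger [CSW, Theorems 1.1 and 1.5]. Let $V'$ be a $p$-adic étale cohomology group of odd degree of a smooth proper variety with potentially good reduction over a finite extension $k$ of $\mathbb Q_p$. Then all cohomology groups of the image of $G_{k(\mu_{p^\infty})}$ with coefficients in $V'$ vanish.

Since $V$ is a Tate twist of the first cohomology group of $E$, all the groups $H^i(H_v,W)$ are finite. The first paragraph of the proof of Proposition 3.3, applied locally, bounds $\mathcal L_{n,v}=H^1(L_{n,w}/K_{n,v},E[p^n])$. ∎

### 4.2. The order of the fine Selmer group

The group $W(K_{\infty,v})$ may be infinite for $v\mid p$, so the local kernels in the usual control argument need not be bounded. We use a counting argument instead.

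**Lemma 4.2.** *The natural map $\operatorname{Sel}_p(K_n,E[p^n])\to X^\vee[I_n]$ has bounded kernel. If $X$ is torsion, then*
$$\operatorname{ord}_p\#\operatorname{Sel}_p(K_n,E[p^n])=\mu(X)d_n+\lambda(X)n+O(1).$$
*If $X$ is not torsion, the left side is at least $nd_n-O(n)$.*

*Proof.* The group $W^H$ is finite, and the kernel of $H^1(K_n,E[p^n])\to H^1(K_\infty,W)$ has order at most $(\#W^H)^2$. This gives the first assertion. With Lemma 2.2, it also gives the upper bound in the torsion case.

For a discrete $p$-primary $\operatorname{Gal}(F_\Sigma/F)$-module $B$, let $H^i_c(B)$ be the cohomology of
$$\operatorname{Cone}\Big(C^\bullet(F_\Sigma/F,B)\to\bigoplus_{v\in\Sigma}C^\bullet(F_v,B)\Big)[-1].$$
Let $\mathcal K(B)\subseteq H^1(F_\Sigma/F,B)$ be the kernel of localization at $\Sigma$. There is an exact sequence
$$0\to H^0(F,B)\to\bigoplus_{v\in\Sigma}H^0(F_v,B)\to H^1_c(B)\to\mathcal K(B)\to0.\tag{4.1}$$
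Since $H^0_c=0$, the functor $H^1_c$ is left exact.

Take $B$ to be the module coinduced from $W$ along $K_\infty/F$. By Shapiro's lemma, $\mathcal K(B)=X^\vee$, and $\mathcal K(B[I_n])$ is a subgroup of $\operatorname{Sel}_p(K_n,E[p^n])$. Put
$$N=H^1_c(B)^\vee,\qquad\Omega=\bigoplus_{v\in\Sigma_\infty}W(K_{\infty,v})^\vee .$$
Then $\Omega$ is finitely generated over $\mathbb Z_p$. By (4.1), there is an exact sequence $0\to X\to N\to\Omega$ whose last map has finite cokernel.

Left exactness gives $H^1_c(B[I_n])=H^1_c(B)[I_n]$. Applying (4.1) to $B[I_n]$, we obtain
$$\#\operatorname{Sel}_p(K_n,E[p^n])\ge\frac{\#(N/I_nN)}{\#(\Omega/I_n\Omega)}.$$
Both lower bounds now follow from Lemma 2.2 and the additivity of $\mu$ and $\lambda$. ∎

### 4.3. Comparison of the two Iwasawa modules

Put
$$P=\bigoplus_{v\in\Sigma_\infty}H^1(H_v,W)^\vee,\qquad\mathbf H^1=\varprojlim_nH^1\big(F_\Sigma/K_n,\operatorname{Hom}(T,\mathbb Z_p(1))\big).$$
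The module $P$ is finitely generated over $\mathbb Z_p$. Local duality gives a $\operatorname{Gal}(K_\infty/F)$-equivariant map $\mathbf H^1\to P$.

**Proposition 4.3.** *The map $Y\to X$ has finite cokernel. Its kernel is finitely generated over $\mathbb Z_p$, of rank*
$$\delta=\operatorname{rank}_{\mathbb Z_p}\operatorname{Coker}(\mathbf H^1\to P).$$
*In particular, $Y$ is finitely generated over $\Lambda$. If $X$ is torsion, then so is $Y$, with $\mu(Y)=\mu(X)$ and $\lambda(Y)=\lambda(X)+\delta$.*

*Proof.* For $w\nmid p$, the field $L_{\infty,w}$ has no nontrivial unramified $p$-extension. So $Y^\vee$ consists of the elements of $\operatorname{Hom}_H(\Pi_\infty,W)$ that are locally trivial above $\Sigma$.

Let $\mathcal T_\infty$ be the inverse image of $Y^\vee$ in $H^1(F_\Sigma/K_\infty,W)$. By Lemma 3.1 and inflation–restriction, the map $\mathcal T_\infty\to Y^\vee$ has finite kernel and cokernel. A class lies in $\mathcal T_\infty$ exactly when its localization at each $v\in\Sigma_\infty$ lies in $H^1(H_v,W)$.

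By Poitou–Tate duality, the image of $H^1(F_\Sigma/K_\infty,W)$ in $\bigoplus_{v\in\Sigma_\infty}H^1(K_{\infty,v},W)$ is the annihilator of the image of $\mathbf H^1$. Thus
$$0\longrightarrow X^\vee\longrightarrow\mathcal T_\infty\longrightarrow P^\vee\longrightarrow(\mathbf H^1)^\vee$$
is exact. Dualizing proves the proposition. ∎

## 5. Proof of the main results

By class field theory, $S_n$ is the group of $\operatorname{Gal}(L_n/K_n)$-invariant elements of $\operatorname{Hom}(G_{L_n},E[p^n])$ that are unramified everywhere and locally trivial above $p$.

### 5.1. Proof of Theorem 1.1

Let $\mathcal T_n\subseteq H^1(K_n,E[p^n])$ be the inverse image of $S_n$ under restriction. By Proposition 3.3, the map $\mathcal T_n\to S_n$ has bounded kernel and cokernel.

The group $\mathcal T_n$ is the Selmer group defined by the local conditions $\mathcal L_{n,v}$. The number of places of $K_n$ above $\Sigma$ is bounded. So Lemma 4.1 shows that
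$$\operatorname{Sel}'_n=\mathcal T_n\cap\operatorname{Sel}^+_p(K_n,E[p^n])$$
has bounded index both in $\mathcal T_n$ and in $\operatorname{Sel}^+_p(K_n,E[p^n])$. If there is no degenerate place, then $\operatorname{Sel}_p^+=\operatorname{Sel}_p\subseteq\mathcal T_n$. The theorem follows from $(A_n^E)^\vee\simeq S_n^{\oplus2g}$. ∎

### 5.2. Proof of Theorem 1.2

By Proposition 4.3, $Y$ is a finitely generated torsion $\Lambda$-module. Restriction from $\Pi_n$ to $\Pi_\infty$ gives an equivariant map
$$S_n\longrightarrow(Y/I_nY)^\vee\subseteq Y^\vee.\tag{5.1}$$
We determine its kernel and image for large $n$.

**Step 1: a universal cocycle.** We regard $\phi\in Y^\vee$ both as a character of $Y$ and as a homomorphism $\Pi_\infty\to W$. For $x\in T\otimes Y$, put $\langle x,\phi\rangle=(1\otimes\phi)(x)\in W$. This pairing identifies $T\otimes Y$ with $\operatorname{Hom}(Y^\vee,W)$. Evaluation therefore defines a continuous Galois-equivariant homomorphism
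$$\kappa_\infty:\Pi_\infty\longrightarrow T\otimes Y,\qquad\langle\kappa_\infty(\sigma),\phi\rangle=\phi(\sigma).$$

Push out the extension $1\to\Pi_\infty\to\Pi_2\to G_2\to1$ along $\kappa_\infty$. By Proposition 3.4, the resulting extension splits over some $G_m$. Equivalently, $\kappa_\infty$ extends to a $1$-cocycle
$$\kappa:\Pi_m\longrightarrow T\otimes Y .$$

Let $n\ge m$ and $\phi\in(Y/I_nY)^\vee$. The group $\Pi_n$ acts trivially on $T\otimes Y/I_nY$. So $f_\phi=\langle\kappa(\cdot),\phi\rangle$ is a homomorphism $\Pi_n\to E[p^n]$ extending $\phi$. Every such extension of $\phi$ is uniquely of the form
$$f_\phi+a,\qquad a\in\operatorname{Hom}(G_n,E[p^n]).$$

**Step 2: the conditions defining $S_n$.** Choose finitely many $\sigma_i\in\operatorname{Gal}(F_\Sigma/K_\infty)$ whose images generate $H$ topologically. Write $(\sigma\kappa)(\tau)=\sigma\kappa(\sigma^{-1}\tau\sigma)$. The cocycle $\sigma_i\kappa-\kappa$ vanishes on $\Pi_\infty$, so it defines a cocycle $b_i$ on $G_m$.

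Choose one place of $F_\Sigma$ above each $v\in\Sigma_\infty$. Let $\mathcal D_v$ be its decomposition group in $\operatorname{Gal}(F_\Sigma/F)$ if $v\mid p$, and its inertia group otherwise. Let $D_v$ be the image of $\mathcal D_v$ in $G$. Since $\kappa$ vanishes on $\mathcal D_v\cap\Pi_\infty$, its restriction to $\mathcal D_v\cap\Pi_m$ defines a cocycle $b_v$ on $D_v\cap G_m$.

Enlarge $m$ so that, for all $n\ge m$, we have $d_{n+1}=pd_n$ and Lemma 3.2 applies to $G$ and to every $D_v$. Choose $u\in\Pi_m$ with image $\gamma_{m'}$ in $\Gamma$ for some $m'\ge m$, and put $u_n=u^{p^{n-m'}}$ for $n\ge m'$. The $\sigma_i$ and $u_n$ generate $\operatorname{Gal}(L_n/K_n)$. For $\tau\in\Pi_n$ we have
$$(u_n\kappa-\kappa)(\tau)=(\tau-1)\kappa(u_n)\in T\otimes I_nY,$$
so $u_n$ fixes $f_\phi$.

For an invariant homomorphism, it suffices to check the local conditions at the chosen places. Hence $f_\phi+a$ belongs to $S_n$ if and only if
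$$\langle b_i(\cdot),\phi\rangle+(\sigma_i-1)a=0\quad\text{on }G_n,\text{ for all }i,\tag{5.2}$$
$$\langle b_v(\cdot),\phi\rangle+a=0\quad\text{on }D_v\cap G_n,\text{ for all }v\in\Sigma_\infty,\tag{5.3}$$
$$(u_n-1)a=0.\tag{5.4}$$

**Step 3: a fixed set of equations.** Let $\mathcal I$ be the finite set consisting of

* the pairs $(i,Z)$, with $Z$ in a fixed basis of $\mathfrak g_0$, and
* the pairs $(v,Z)$, with $Z$ in a fixed basis of $\operatorname{Lie}(D_v)\cap\operatorname{End}(T)$.

For $\iota=(j,Z)\in\mathcal I$, put $x_{\iota,n}=b_j(\exp(p^nZ))$. With $\sigma=\exp(p^mZ)$, the cocycle relation gives
$$x_{\iota,n}=\sum_{k=0}^{p^{n-m}-1}\sigma^k\,b_j(\sigma).$$
So Lemma 2.3 applies to each of these sequences. Define
$$\alpha_n:(Y/I_nY)^\vee\longrightarrow W^{\mathcal I},\qquad\alpha_n(\phi)=(\langle x_{\iota,n},\phi\rangle)_\iota .$$
By Lemma 2.3(1), there is a constant $c$ with $p^c\alpha_n=0$ for all $n$.

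The left sides of (5.2) and (5.3) are homomorphisms. By Lemma 3.2(1), these equations can be tested on the elements $\exp(p^nZ)$. In particular, (5.2) implies that $p^ca$ is fixed by $H$. By Lemma 3.2(2) and (3), for large $n$ it forces $a$ to lie in
$$Q=\operatorname{Hom}(\mathfrak g_0,E[p^{c'}]),$$
a finite $G$-module independent of $n$. Since the image of $u_n$ in $G$ tends to $1$, condition (5.4) holds for all $a\in Q$ once $n$ is large.

Define $\beta:Q\to W^{\mathcal I}$ by
$$\beta(a)_{(i,Z)}=((\sigma_i-1)a)(Z),\qquad\beta(a)_{(v,Z)}=a(Z).$$
This map does not depend on $n$. We have shown that, for large $n$,
$$S_n\simeq\{(\phi,a)\in(Y/I_nY)^\vee\times Q:\ \alpha_n(\phi)+\beta(a)=0\},\tag{5.5}$$
and that (5.1) is the first projection.

**Step 4: passing from $n$ to $n+1$.** By (5.5), the kernel of (5.1) is $\operatorname{Ker}\beta$. This identification is Galois-equivariant by Lemma 3.2(2). Put $C=(\operatorname{Ker}\beta)^\vee$ and $Y_n=\operatorname{Ker}(Y\to S_n^\vee)$. Then
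$$0\longrightarrow Y/Y_n\longrightarrow S_n^\vee\longrightarrow C\longrightarrow0$$
is exact. For $\phi\in Y^\vee$, the description (5.5) says that
$$\phi(Y_n)=0\iff\phi(I_nY)=0\ \text{ and }\ \alpha_n(\phi)\in\beta(Q).$$
The image of $\alpha_n$ lies in $E[p^c]^{\mathcal I}$, so $Y_n/I_nY$ is bounded. This proves the last assertion of the theorem.

Let $n$ be large. By Lemma 2.2(1), $\phi$ kills $I_{n+1}Y$ if and only if $\phi\circ\xi_n$ kills $I_nY$. For such $\phi$, Lemma 2.3(2) gives
$$\alpha_{n+1}(\phi)=\alpha_n(\phi\circ\xi_n).$$
Hence $\phi$ kills $Y_{n+1}$ if and only if it kills $\xi_nY_n$. By duality, $Y_{n+1}=\xi_nY_n$. So for $e$ large enough we have $Y_n=(\omega_n/\omega_e)Y_e$ for all $n\ge e$. ∎

**Remark 5.1.** Theorem 1.2 also holds for $\operatorname{Cl}(\mathcal O_{L_n})$ in place of $\operatorname{Cl}(\mathcal O_{L_n}[1/p])$. One replaces $Y$ by the module $Y^{\rm ur}$ defined with the maximal unramified abelian pro-$p$ extension of $L_\infty$. Evaluation at generators of the local unramified Galois groups embeds $(Y^{\rm ur})^\vee/Y^\vee$ into $\bigoplus_{v\mid p}W^{H_v}$. So $Y^{\rm ur}$ is finitely generated and torsion whenever $X$ is torsion. The proof above then applies with every $\mathcal D_v$ an inertia group.

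### 5.3. Proofs of Corollary 1.5 and Theorem 1.3

*Proof of Corollary 1.5.* We have $h_n^E=2g\operatorname{ord}_p\#S_n$. If $X$ is torsion, the formula follows from Theorem 1.2, Lemma 2.2(2) and Proposition 4.3. Otherwise, use Theorem 1.1, the inclusion $\operatorname{Sel}_p\subseteq\operatorname{Sel}_p^+$ and Lemma 4.2. ∎

*Proof of Theorem 1.3(1).* By Theorem 1.1, the quotient of $\operatorname{Sel}_p(K_n,E[p^n])$ by its intersection with $\operatorname{Sel}'_n$ is bounded. It is therefore killed by a fixed power $\mathfrak m^c$ of the maximal ideal of $\Lambda$.

Since $X$ is torsion, we can choose $\vartheta\in\mathfrak m^c$ such that $X^\vee[\vartheta]$ is finite. By Lemma 4.2, multiplication by $\vartheta$ on $\operatorname{Sel}_p(K_n,E[p^n])$ has bounded kernel. It is $R_n$-linear, and its image lies in $\operatorname{Sel}'_n$. Composing it with the map of Theorem 1.1 gives $r_n$, with bounded kernel.

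By Corollary 1.5 and Lemma 4.2,
$$\operatorname{ord}_p\#(A_n^E)^\vee-\operatorname{ord}_p\#\operatorname{Sel}_p(K_n,E[p^n])^{\oplus2g}=2g\delta n+O(1).$$
This gives the order of $\operatorname{Coker}(r_n)$. When $\delta>0$, it also excludes every family with bounded cokernel. ∎

*Proof of Theorem 1.3(2).* We compute $P\otimes\mathbb Q_p$, which is the sum of the duals of the spaces $H^1(H_v,V)$.

Suppose that $v$ is not degenerate. If $v\nmid p$, then $H_v$ is finite, because its inertia subgroup is finite and the quotient by inertia has order prime to $p$. If $v\mid p$, the theorem of [CSW] applies. In both cases $H^1(H_v,V)=0$.

Now let $v\mid\ell$ with $\operatorname{ord}_\ell j(E)<0$, and let $\varepsilon$ be the cyclotomic character. Tate uniformization gives an exact sequence of $G_{\mathbb Q_\ell}$-modules
$$0\longrightarrow\mathbb Z_p(\psi_\ell\varepsilon)\longrightarrow T\longrightarrow\mathbb Z_p(\psi_\ell)\longrightarrow0 .$$
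The kernel $H_v^0$ of $\psi_\ell$ on $H_v$ acts unipotently, so it embeds equivariantly into $\mathbb Z_p(1)$.

The group $H_v^0$ is nontrivial. To see this, let $k/\mathbb Q_\ell$ be the field cut out by $\psi_\ell$. The Tate parameter has nonzero valuation, so its Kummer class in $H^1(k,\mathbb Q_p(1))$ is nonzero. This class stays nonzero over $k(\mu_{p^\infty})$, because $H^1(k(\mu_{p^\infty})/k,\mathbb Q_p(1))=0$. Therefore
$$H^1(H_v^0,V)\simeq\operatorname{Hom}(H_v^0,V_{H_v^0})\simeq\mathbb Q_p(\psi_\ell\varepsilon^{-1}).$$
Taking $H_v$-invariants, we find that $H^1(H_v,V)$ is this line if $\psi_\ell$ is trivial over $K_{\infty,v}$, and is zero otherwise.

Dualizing and inducing from the decomposition groups in $\operatorname{Gal}(K_\infty/\mathbb Q)$ gives
$$P\otimes\overline{\mathbb Q}_p\simeq\bigoplus_\eta\overline{\mathbb Q}_p(\eta\varepsilon)^{\oplus s_\eta}.$$
By [Ka, Theorem 12.4(2)], $\mathbf H^1\otimes\mathbb Q$ is free of rank one over $\mathbb Z_p[[\operatorname{Gal}(K_\infty/\mathbb Q)]]\otimes\mathbb Q$. Kato's module agrees with ours because norm-compatible classes are unramified outside $p$ [Ru, Appendix B.3]. The image of $\mathbf H^1$ therefore spans a subspace of dimension at most one in each isotypic component of $P\otimes\overline{\mathbb Q}_p$. Both inequalities now follow from Proposition 4.3. ∎
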